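\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Dext}[1]{\mathcal{D}^{\operatorname{ext}}_{\infty,#1}(\lambda)}
\newcommand{\Dw}[1]{\mathcal{D}_{#1,w}(\lambda)}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Dirichlet series of finite mean order]{Exact abscissas and boundary summability for Dirichlet series of finite mean order}
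\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda$ be an arbitrary frequency, and consider the $\lambda$-Dirichlet series whose sums extend to the right half-plane with growth $O(|s|^k)$, $k>0$. For every order $0\le l\le k$, we compute the largest possible abscissa of $(\lambda,l)$-Riesz summability of such a series. The answer is unchanged if the growth is only assumed in the $L^1$-mean along vertical lines, and we also allow slowly increasing factors in the bound. For $L^p$-means with $p<\infty$, we obtain a necessary and sufficient condition for summability on the whole half-plane that includes the case $k=0$. Finally, we characterize the frequencies for which summability of the critical order $k>0$ persists almost everywhere on the imaginary axis. For ordinary Dirichlet series this happens precisely when $k>1$. These results extend a theorem of Debrouwere and Tranoy, which concerns the order $l=k$, pointwise growth, the open half-plane, and frequencies satisfying a separation condition.
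\end{abstract}

\maketitle

\section{Introduction}

A \emph{frequency} is a strictly increasing sequence $\lambda=(\lambda_n)_{n\in\N}$ of non-negative reals with $\lambda_n\to\infty$. A \emph{$\lambda$-Dirichlet series} is a formal series $D=\sum a_ne^{-\lambda_ns}$; the ordinary Dirichlet series correspond to $\lambda=(\log n)$. We put $\C_\theta=\{s\in\C \mid \re s>\theta\}$. This paper determines how much Riesz summability of $D$ is forced by the growth, on $\C_0$, of the function that $D$ generates.

The model result is due to Bohr \cite{Bohr}: a somewhere convergent series whose sum extends to a bounded holomorphic function on $\C_0$ converges on $\C_0$, uniformly on each $\C_\varepsilon$, provided that
\begin{equation}\tag{BC}
\exists c,C>0\ \forall n:\quad \lambda_{n+1}-\lambda_n\ge Ce^{-c\lambda_n}.
\end{equation}
Landau \cite{Landau} relaxed this hypothesis to
\begin{equation}\tag{LC}
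\forall\delta>0\ \exists C>0\ \forall n:\quad \lambda_{n+1}-\lambda_n\ge Ce^{-e^{\delta\lambda_n}},
\end{equation}
and Bayart \cite{bayart} relaxed it further to
\begin{equation}\tag{NC}
\forall\delta>0\ \exists C>0\ \forall n\ \exists m>n:\quad \log\Big(\frac{\lambda_m+\lambda_n}{\lambda_m-\lambda_n}\Big)+(m-n)\le Ce^{\delta\lambda_n}.
\end{equation}
Examples of Neder \cite{Neder} show that some hypothesis is needed.

For unbounded functions, convergence is replaced by Riesz summability. The series $D$ is \emph{$(\lambda,l)$-summable} at $s$ if
\[
R^l_x(D)(s)=\sum_{\lambda_n\le x}a_n\Big(1-\frac{\lambda_n}{x}\Big)^le^{-\lambda_ns}
\]
has a limit as $x\to\infty$. Let $\Dext k$ consist of the series that are summable of some order on some half-plane and whose sum extends holomorphically to $\C_0$ with the bound $O((1+|s|)^k)$. For any $\lambda$, these series are $(\lambda,l)$-summable on $\C_0$ whenever $l>k$ \cite[Theorem 41]{hardy}. Defant and Schoolmann reached the order $l=k$ under (BC) \cite{finorder} and then under (LC) \cite{bohrpoly}; this property is called \emph{Bohr's theorem of order $k$}. Debrouwere and Tranoy \cite[Theorem 6.3]{DT} proved it under a condition (SNC) lying strictly between (LC) and (NC). We improve their theorem in three directions, with no assumption on $\lambda$.

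First, we treat \emph{all orders $l\le k$}. Let $r_0(x)\le r_1(x)\le\cdots$ be the numbers $\min\{1,|x-\lambda_n|\}$ in non-decreasing order. For $0\le l<k$, we show that the least $\sigma\ge0$ such that every $D\in\Dext k$ is $(\lambda,l)$-summable on $\C_\sigma$ equals
\begin{equation}\label{intro}
\limsup_{x\to\infty}\frac1x\int_l^k\log\frac1{r_{\lceil u\rceil}(x)}\dd u .
\end{equation}
Thus the order $k$ in Bohr's theorem can be lowered to $l$ exactly when $\lambda_{n+\lfloor l\rfloor+1}-\lambda_n\ge e^{-o(\lambda_n)}$. For $l=k>0$, the integral in \eqref{intro} has to be replaced by $\log(1+L(x))$, where $L(x)$ is the maximal length of certain chains of $\lambda_n$'s approaching $x$. Formula \eqref{intro} is a sharp statement of Landau--Schnee type for arbitrary frequencies. See \cite{Schnee,hardy} for the classical theory, and \cite{BK} for recent sharp results on ordinary series with restricted coefficients.

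Second, we \emph{weaken the growth hypothesis}. The same formulas hold if the extension $f$ only satisfies $\int_{-T}^T|f(\sigma+it)|\dd t=O(T^{k+1})$, and we obtain exact formulas when a slowly increasing factor is added. For $L^p$-means with $p<\infty$, our criterion for summability on $\C_0$ is necessary and sufficient for $k=0$ as well. All of this is contained in Theorem \ref{main}. As consequences, (NC) suffices for the order $k$ under mean growth, while (LC) and (BC) turn out to be the exact conditions for Bohr's convergence theorem under logarithmic and subpolynomial growth, respectively.

Third, we pass to the \emph{boundary line}. Defant and Schoolmann \cite{boundary} showed that every $D\in\Dext k$ is $(\lambda,l)$-summable almost everywhere on $i\R$ if $l>k$. For $l=k=0$, Bayart, Konyagin and Queff\'elec \cite{BKQ} found an ordinary series that diverges on all of $i\R$. We prove in Theorem \ref{bdry} that almost everywhere summability of the order $l=k>0$ holds if and only if $L(x)=o(x^k)$.

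One case stays outside our characterization. For bounded functions, our condition is sufficient but we do not obtain a necessary one; see Remark \ref{leftover}.

As in \cite{bayart,DT}, the upper bounds rest on the Saksman vertical convolution formula. Rather than constructing one mollified Riesz kernel, we cut the kernel into dyadic pieces and replace the innermost piece by an interpolating polynomial, in the spirit of Whitney \cite{Whitney}. The lower bounds use divided differences of exponentials. These serve in \cite[Theorem 5.3]{DT} to test coefficient bounds, and they descend from Bohr's finite difference constructions (see \cite{BK}). Adding them over many scales is an analogue of the classical use of Fej\'er polynomials.

Section \ref{s2} fixes the notation. Section \ref{s3} adapts the convolution formula to mean growth, and Section \ref{s4} estimates divided differences of the Riesz kernel. The main theorem is stated and proved in Section \ref{s5}. The boundary line is the subject of Section \ref{s6}.

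\section{Preliminaries}\label{s2}

Fix a frequency $\lambda$. The elements of $\Lambda=\{\lambda_n\mid n\in\N\}$ are called \emph{exponents}, and a series with finitely many non-zero terms is called a \emph{polynomial}. For $D=\sum a_ne^{-\lambda_ns}$, we write $\pair Dg=\sum a_ng(\lambda_n)$ whenever this sum is finite. Given an order $l\ge0$, let $\varphi_x(y)=(x-y)^l$ for $y\le x$ (with $0^0=1$) and $\varphi_x(y)=0$ for $y>x$. With $e_s(y)=e^{-sy}$, we set
\[
S^l_x(D)(s)=\pair D{\varphi_xe_s}=x^lR^l_x(D)(s).
\]
Let $\sigma^l(D)\in[-\infty,\infty]$ be the infimum of the real points at which $D$ is $(\lambda,l)$-summable.

\begin{proposition}[{\cite[Theorems 16, 23, 24, 31]{hardy}, \cite[Section 2]{finorder}}]\label{HR}
The series $D$ is $(\lambda,l)$-summable on $\C_{\sigma^l(D)}$ to a holomorphic function, and it is summable there of every higher order to the same function. Moreover,
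\begin{equation}\label{BCahen}
\max\{0,\sigma^l(D)\}=\max\Big\{0,\ \limsup_{x\to\infty}\frac{\log|R^l_x(D)(0)|}{x}\Big\}.
\end{equation}
\end{proposition}

A \emph{weight of order $k\ge0$} is a function $w(T)=T^kv(T)$, where $v:[1,\infty)\to[1,\infty)$ is non-decreasing and $v(2T)/v(T)\to1$ as $T\to\infty$. We put $v(T)=v(1)$ for $0<T<1$. For every $\varepsilon>0$, we then have
\begin{equation}\label{potter}
v(T)\le v(T')\le C_\varepsilon(T'/T)^\varepsilon v(T),\qquad 0<T\le T'.
\end{equation}
Throughout the paper, $w$ is a weight of order $k$, $0\le l\le k$, and
\[
M=\lfloor k\rfloor+1,\qquad B=M+3,\qquad \gamma=(M-k)/2,\qquad |s|_*=\max\{1,|s|\}.
\]
We fix $\chi\in C_c^\infty((-1,1))$ with $\chi=1$ on $[-1/2,1/2]$. Constants implied by $\lesssim$ may depend on $w$, $l$, $p$ and $\chi$ only.

For $1\le p\le\infty$, let $\Dw p$ be the space of all $D$ that are summable of some order on some half-plane and whose sum has a holomorphic extension $f_D$ to $\C_0$ with
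\[
\|D\|_{p,w}=\sup_{\sigma>0}\ \sup_{T\ge\max\{1,\sigma\}}\frac1{w(T)}\Big(\frac1{2T}\int_{-T}^T|f_D(\sigma+it)|^p\dd t\Big)^{1/p}<\infty .
\]
For $p=\infty$, the mean is replaced by a supremum, so that $\|D\|_{\infty,w}$ is comparable to $\sup_{\C_0}|f_D(s)|/w(|s|_*)$. We have $\Dw\infty\subseteq\Dw p\subseteq\Dw1$, and $\Dw\infty=\Dext k$ if $v=1$.

For a set $Y=\{y_0,\dots,y_m\}$ of $m+1$ real numbers, the divided difference of $g$ is
\begin{equation}\label{dd}
g[Y]=\sum_{i=0}^m\frac{g(y_i)}{\prod_{j\ne i}(y_i-y_j)} .
\end{equation}
We use two standard facts for $m\ge1$; see \cite{deBoor}. If $g^{(m-1)}$ is absolutely continuous, then $m!\,g[Y]$ is an average of $g^{(m)}$ against a probability density on the convex hull of $Y$. Furthermore,
\begin{equation}\label{rec}
g[Y]=\frac{g[Y\setminus\{y\}]-g[Y\setminus\{y'\}]}{y'-y},\qquad y,y'\in Y,\ y\ne y'.
\end{equation}
For $Y\subseteq\Lambda$, the polynomial $E_Y(s)=e_s[Y]$ satisfies $\pair{E_Y}g=g[Y]$. The two facts give
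\begin{equation}\label{EY}
|E_Y(s)|\le2\min\Big\{|s|^m,\frac{|s|^{m-1}}{\diam Y}\Big\},\qquad \re s\ge0 .
\end{equation}

\section{The vertical convolution formula under mean growth}\label{s3}

We write $\widehat g(t)=\int g(y)e^{-ity}\dd y$. The following is the Saksman vertical convolution formula \cite[Theorem 2.4]{bayart} in the form given by Debrouwere and Tranoy.

\begin{proposition}[{\cite[Proposition 3.1]{DT}}]\label{saksman}
Let $\kappa\ge0$ and $D\in\Dext\kappa$. If $g\in C_c(\R)$ and $\int|\widehat g(t)|(1+|t|)^\kappa\dd t<\infty$, then
\begin{equation}\label{conv}
\pair D{ge_s}=\frac1{2\pi}\int_{-\infty}^\infty f_D(s+it)\widehat g(-t)\dd t,\qquad s\in\C_0.
\end{equation}
\end{proposition}

Let $0<\delta\le1$. We call $g\in C^B(\R)$ a \emph{bump of width $\delta$ and height $h$} if it is supported in an interval of length $\lesssim\delta$ and $|g^{(i)}|\lesssim h\delta^{-i}$ for $0\le i\le B$.

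\begin{lemma}\label{bump}
Let $D\in\Dw1$. Then \eqref{conv} holds for all $g\in C^B_c(\R)$, and
\begin{equation}\label{meanint}
\delta\int_{-\infty}^\infty\frac{|f_D(\sigma+it)|}{(1+\delta|t|)^B}\dd t\lesssim w(1/\delta)\|D\|_{1,w},\qquad 0<\delta,\sigma\le1 .
\end{equation}
If $g$ is a bump of width $\delta$ and height $h$, then $|\pair Dg|\lesssim h\,w(1/\delta)\|D\|_{1,w}$.
\end{lemma}

\begin{proof}
By \eqref{potter}, $w(2^jT)\lesssim2^{jM}w(T)$. The mean value property on discs of radius $\varepsilon/2$ thus gives $f_D(s)=O((1+|s|)^{M+1})$ on $\C_\varepsilon$, for each $\varepsilon>0$. Hence Proposition \ref{saksman} applies to $D(\varepsilon+\cdot)$ with $\kappa=M+1$, which proves the first claim. The left-hand side of \eqref{meanint} is
\[
\lesssim\sum_{j\ge0}2^{-jB}\delta\int_{|t|\le2^j/\delta}|f_D(\sigma+it)|\dd t\lesssim\sum_{j\ge0}2^{j(M+1-B)}w(1/\delta)\|D\|_{1,w}.
\]
Finally, a bump satisfies $|\widehat g(t)|\lesssim h\delta(1+\delta|t|)^{-B}$. Insert this and \eqref{meanint} in \eqref{conv}, and let $s=\sigma\to0^+$.
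\end{proof}

Next, we separate the Riesz kernel from its singularity. For $x\ge1$, put
\[
g_x(y)=x^{-l}\varphi_x(y)\big(1-\chi(y-x)\big)\chi\Big(\frac y{2x}\Big).
\]
Then $g_x\in C_c^\infty(\R)$, $g_x(0)=1$, and
\begin{equation}\label{split}
R^l_x(D)(0)=\pair D{g_x}+x^{-l}\pair D{\varphi_x\chi(\cdot-x)} .
\end{equation}

\begin{lemma}\label{smooth}
For $x\ge1$, we have $|\widehat g_x(t)|\lesssim x(1+x|t|)^{-1-l}(1+|t|)^{-B}$. Consequently, $|\pair D{g_x}|\lesssim x\|D\|_{1,w}$ for all $D\in\Dw1$.
\end{lemma}

\begin{proof}
On the support of $g_x$, we have $1/2\le x-y\le3x$ and $|g_x^{(i)}(y)|\le C_ix^{-l}(x-y)^{l-i}$. A smooth dyadic partition of unity in $x-y$ splits $g_x$ into pieces indexed by the integers $j$ with $1\lesssim2^j\lesssim x$. The Fourier transform of the $j$th piece is
\[
\lesssim x^{-l}2^{j(l+1)}(1+2^j|t|)^{-l-2}(1+|t|)^{-B}.
\]
The sum over $j$ is $\lesssim x^{-l}\min\{x,1/|t|\}^{l+1}(1+|t|)^{-B}$, which is the first claim. The second follows from \eqref{conv} and \eqref{meanint} with $\delta=1$.
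\end{proof}

The last lemma of this section builds series out of polynomials.

\begin{lemma}\label{glue}
Let $x_1\ge2$ and $x_{i+1}\ge x_i+5$ for all $i$. Let $P_i$ be polynomials with exponents in $[x_i-1,x_i+1]$ and $\sup_i\|P_i\|_{1,w}<\infty$. Then $\sum_iP_i(s)$ converges locally uniformly on $\C_0$, and the Dirichlet series $D=\sum_iP_i$ is $(\lambda,B+1)$-summable on $\C_0$ to this sum.
\end{lemma}

\begin{proof}
Let $s$ range over a compact set $K\subseteq\C_0$, and let $x\ge1$. The function
\[
y\mapsto(1-y/x)_+^{B+1}e^{-sy}\chi((y-x_i)/2)
\]
is a bump of width $1$ and height $C_Ke^{-x_i\re s}$, uniformly in $x$ and $i$. By Lemma \ref{bump}, $R^{B+1}_x(P_i)(s)=O(e^{-x_i\re s})$ uniformly in $x$, $i$ and $s\in K$. Since $R^{B+1}_x(P_i)(s)\to P_i(s)$ as $x\to\infty$, both claims follow by dominated convergence.
\end{proof}

\section{Divided differences of the Riesz kernel}\label{s4}

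In this section we bound $\varphi_x[Y]$ from above and from below. We write $|I|$ for the length of an interval $I$.

\begin{lemma}\label{ddupper}
Let $Y$ consist of $m+1\le M+1$ points, with distances $d_0\le\dots\le d_m$ to $x$. Then $|\varphi_x[Y]|\lesssim d_m^{\,l-m}$ if $m\le l$, and
\[
|\varphi_x[Y]|\lesssim\prod_{j=1}^md_j^{-|[j-1,j]\cap[l,m]|}\qquad\text{if }m>l.
\]
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. If $1\le m\le l$, then $\varphi_x^{(m-1)}$ is locally absolutely continuous and $|\varphi_x^{(m)}|\lesssim d_m^{\,l-m}$ on the hull of $Y$, which gives the bound.

For $m>l$, we use induction on $m$. If $\diam Y\le d_m/2$, then the hull of $Y$ stays at distance at least $d_m/2$ from $x$. Hence $|\varphi_x[Y]|\lesssim d_m^{\,l-m}$. This suffices, because the lengths $|[j-1,j]\cap[l,m]|$ add up to $m-l$ and $d_j\le d_m$.

Otherwise, \eqref{rec} gives $|\varphi_x[Y]|\le4d_m^{-1}\max|\varphi_x[Y']|$, where $Y'$ runs over the $m$-point subsets of $Y$. The ordered distances $d_j'$ of such a subset satisfy $d_j\le d_j'\le d_m$. If $m-1\le l$, the first case yields $|\varphi_x[Y]|\lesssim d_m^{-1}d_m^{\,l-m+1}$, as required. If $m-1>l$, the induction hypothesis gives the claim.
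\end{proof}

\begin{lemma}\label{ddlower}
Let $m>l$ and $Y=\{y_0,\dots,y_m\}$, numbered so that $\rho_j=|y_j-y_0|$ is non-decreasing. There is $u$ with $|u-y_0|\le\rho_m$ and
\[
|\varphi_u[Y]|\gtrsim\prod_{j=1}^m\rho_j^{-|[j-1,j]\cap[l,m]|}.
\]
\end{lemma}

\begin{proof}
Put $n=\lfloor l\rfloor$, $\rho=\rho_{n+1}$ and $g(y)=\chi((y-y_0)/\rho)\prod_{j=1}^n(y-y_j)$. Then $|g^{(i)}|\le C_i\rho^{n-i}$, and $g$ vanishes at $y_1,\dots,y_m$. So $|g[Y]|=(\rho_{n+1}\cdots\rho_m)^{-1}$ by \eqref{dd}. Define
\[
h(u)=\int_u^\infty(z-u)^{n-l}g^{(n+2)}(z)\dd z .
\]
By Fubini's theorem, the beta integral and Taylor's formula, $g(y)=c_l\int\varphi_u(y)h(u)\dd u$ for a constant $c_l$.

The function $h$ vanishes for $u\ge y_0+\rho$, and $|h(u)|\lesssim\rho^{n-l-1}$ for $|u-y_0|\le2\rho$. For $u<y_0-2\rho$, integrating by parts $n+2$ times gives $|h(u)|\lesssim\rho^{n+1}|u-y_0|^{-l-2}$. Thus $\|h\|_{L^1}\lesssim\rho^{n-l}$. Since $\varphi_u[Y]=0$ for $u<y_0-\rho_m$, we get
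\[
\frac1{\rho_{n+1}\cdots\rho_m}=\Big|c_l\int\varphi_u[Y]h(u)\dd u\Big|\lesssim\rho^{n-l}\sup_{|u-y_0|\le\rho_m}|\varphi_u[Y]|.\qedhere
\]
\end{proof}

\section{The exact abscissa of summability}\label{s5}

\subsection{Clusters, chains, and statement of the main result}
Recall that $r_0(x)\le r_1(x)\le\cdots$ are the numbers $\min\{1,|x-\lambda_n|\}$. We measure the cluster of exponents nearest to $x$ by
\[
\Theta_l(x)=v\Big(\frac1{r_M(x)}\Big)\prod_{j=1}^Mr_j(x)^{-\theta_j},\qquad\theta_j=|[j-1,j]\cap[l,k]| .
\]
In particular, $\Theta_k(x)=v(1/r_M(x))$.

A \emph{chain at $x$} is a finite sequence of exponents $y_1,\dots,y_n$, called its \emph{links}, with the following properties:
\begin{itemize}
\item the distances $\delta_j=|y_j-x|$ satisfy $0<\delta_j\le1$ and $\delta_{j+1}\le\delta_j/2$;
\item if $k$ is not an integer, all links lie to the left of $x$;
\item if $k$ is an integer, consecutive links lie on opposite sides of $x$.
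\end{itemize}
The \emph{mass} of the link $y_j$ is $v(1/\max\{\delta_j,r_M(x)\})$, and the mass of a chain is the sum of the masses of its links. Let $L(x)$ be the largest length and $W(x)$ the largest mass of a chain at $x$; both are $0$ if there is no chain. Thus $W=L$ when $v=1$. At most $M$ exponents are closer to $x$ than $r_M(x)$, so
\begin{equation}\label{WL}
W(x)\le L(x)\Theta_k(x),\qquad L(x)\le M+1+\log_2\frac1{r_M(x)} .
\end{equation}
Finally, we define
\[
N_l(x)=\begin{cases}\Theta_l(x),&l<k,\\ \Theta_k(x)+W(x),&l=k,\end{cases}
\qquad\alpha_l=\limsup_{x\to\infty}\frac{\log N_l(x)}x\in[0,\infty].
\]
For $v=1$ and $l<k$, the number $\alpha_l$ is given by \eqref{intro}.

\begin{theorem}\label{main}
Let $\lambda$ be a frequency, $w$ a weight of order $k\ge0$, $0\le l\le k$, and $1\le p\le\infty$.
\begin{itemize}
\item[(i)] Every $D\in\Dw p$ satisfies $\sigma^l(D)\le\alpha_l$.
\item[(ii)] If $k>0$ and $\alpha_l>0$, there is $D\in\Dw\infty$ with $\sigma^l(D)=\alpha_l$.
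\item[(iii)] If $k=0$, $p<\infty$ and $\alpha_0>0$, there is $D\in\Dw p$ with
\[
\sigma^0(D)\ge\frac{\alpha_0}{1+\max\{p,2\}}.
\]
\end{itemize}
In particular, if $(k,p)\ne(0,\infty)$, then all $D\in\Dw p$ are $(\lambda,l)$-summable on $\C_0$ if and only if $\alpha_l=0$.
\end{theorem}

\begin{example}\label{ordinary}
Let $v=1$. For $\lambda=(\log n)$ and large $x$, each of $r_1(x),\dots,r_M(x)$ is comparable to $e^{-x}$, and $L(x)$ is comparable to $x$. Hence $\alpha_l=k-l$. If instead $\Lambda$ consists of the points $j$, $j+e^{-aj}$, $j+e^{-bj}$, where $j\in\N$ and $a>b>0$, then
\[
\alpha_l=a\,|[0,1]\cap[l,k]|+b\,|[1,2]\cap[l,k]| .
\]
\end{example}

The proof shows that $N_l(x)$ is the size of the last pairing in \eqref{split}. Subsection \ref{upper} gives the upper bound, and Subsection \ref{lower} constructs polynomials that attain it. Formula \eqref{BCahen} then turns these estimates into abscissas. We abbreviate $r_j=r_j(x)$.

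\subsection{A maximal inequality}\label{upper}

\begin{proposition}\label{maxineq}
For all $D\in\Dw1$ and $x\ge1$,
\[
|\pair D{\varphi_x\chi(\cdot-x)}|\lesssim N_l(x)\|D\|_{1,w}.
\]
\end{proposition}

\begin{proof}
Assume that $\|D\|_{1,w}\le1$. Choose $J\ge0$ such that $r=2^{-J}$ satisfies $r\le r_M<2r$. Put $\chi_j(y)=\chi(2^j(y-x))$ and $\psi_j=\chi_j-\chi_{j+1}$. Then $\chi_0=\chi_J+\sum_{0\le j<J}\psi_j$, and $\psi_j$ is supported in
\[
A_j=\{y\mid 2^{-j-2}\le|y-x|\le2^{-j}\}.
\]

We start with $\varphi_x\chi_J$. Let $y_0,\dots,y_m$ be the exponents in $(x-r,x+r)$, numbered so that $|y_i-x|=r_i$; if there are none, this term vanishes. Then $m\le M-1\le k$. We may replace $\varphi_x$ by its Newton interpolation polynomial at these points. The function $\chi_J(y)\prod_{i<j}(y-y_i)$ is a bump of width $r$ and height $r^j$, so Lemma \ref{bump} gives
\[
|\pair D{\varphi_x\chi_J}|\lesssim w(1/r)\sum_{j=0}^mr^j\,|\varphi_x[\{y_0,\dots,y_j\}]| .
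\]
By Lemma \ref{ddupper}, the $j$th term of the sum is $\lesssim r^l$ if $j\le l$, and it is $\lesssim r^l\prod_{i=1}^j(r/r_i)^{\theta_i}$ if $j>l$. Both bounds are at most $r^l\prod_{i=1}^M(r_M/r_i)^{\theta_i}$. As $\sum_i\theta_i=k-l$, we obtain $|\pair D{\varphi_x\chi_J}|\lesssim\Theta_l(x)$.

Next, $\varphi_x\psi_j$ is a bump of width $2^{-j}$ and height $2^{-jl}$, whence
\begin{equation}\label{piece}
|\pair D{\varphi_x\psi_j}|\lesssim2^{j(k-l)}v(2^j).
\end{equation}
If $l<k$, the sum over $j<J$ is $\lesssim r^{l-k}v(1/r)\lesssim\Theta_l(x)$, and we are done. From now on $l=k$. For $j<J$ we have $r_M<2^{-j}$, so a link lying in $A_j$ has mass at least $v(2^j)$.

Suppose that $k$ is not an integer. The pairing in \eqref{piece} vanishes unless $A_j$ contains an exponent to the left of $x$. Choose one such exponent for each $j<J$ for which this is possible. Those with $j$ in a given residue class modulo $3$ form a chain. So the sum over $j<J$ is $\lesssim W(x)$.

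Suppose that $k$ is an integer. Call an interval of indices $I=[a,b]\subseteq[0,J-1]$ \emph{two-sided} if $\bigcup_{j\in I}A_j$ contains exponents on both sides of $x$. If $I$ is not two-sided, then $\sum_{j\in I}\varphi_x\psi_j$ agrees on $\Lambda$ either with $0$ or with $(x-y)^k(\chi_a-\chi_{b+1})$. Since $(x-y)^k\chi_j$ is a bump of width $2^{-j}$ and height $2^{-jk}$, we get
\begin{equation}\label{onesided}
\Big|\sum_{j\in I}\pair D{\varphi_x\psi_j}\Big|\lesssim v(2^b).
\end{equation}
Starting from $0$, split $[0,J-1]$ into consecutive two-sided intervals $I_i=[a_i,b_i]$, $1\le i\le n$, each as short as possible, followed by a remainder that is not two-sided. Apply \eqref{onesided} to the remainder and to each $[a_i,b_i-1]$, and apply \eqref{piece} to each $b_i$. This gives
\[
\Big|\sum_{j<J}\pair D{\varphi_x\psi_j}\Big|\lesssim v(2^J)+\sum_{i=1}^nv(2^{b_i})\lesssim\Theta_k(x)+\sum_{i=1}^nv(2^{a_i}),
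\]
where we used $b_i<a_{i+1}$ and $b_n<J$. For the indices $i$ in a given residue class modulo $3$, pick one exponent from each set $\bigcup_{j\in I_i}A_j$, on alternating sides of $x$. As $a_{i+3}\ge b_i+3$, these exponents form a chain, and the one belonging to $I_i$ has mass at least $v(2^{a_i})$. The last sum is therefore at most $3W(x)$.
\end{proof}

\subsection{Extremal polynomials}\label{lower}
In this subsection, $\re s\ge0$ and $T=|s|_*$. The following consequence of \eqref{EY} and \eqref{potter} will be used twice. If $Y\subseteq\Lambda$ has $M+1$ points and $\diam Y\gtrsim\delta>0$, then
\begin{equation}\label{block}
v(1/\delta)\,\delta^{M-k}|E_Y(s)|\lesssim w(T)\cdot\begin{cases}(\delta T)^\gamma,&\delta T\le1,\\(\delta T)^{M-1-k},&\delta T\ge1.\end{cases}
\end{equation}
Note that $M-1-k\le0$. We first treat clusters.

\begin{lemma}\label{cluster}
Let $k\ge0$ and $\Theta_l(x)>v(1)$. There are a polynomial $P$ with exponents in $[x-r_M,x+r_M]$ and a point $u$ with $|u-x|\le3r_M$ such that
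\[
|P(s)|\lesssim w(T)\min\{1,(r_MT)^\gamma\},\qquad|S^l_u(P)(0)|\gtrsim\Theta_l(x).
\]
\end{lemma}

\begin{proof}
Let $m\le M$ be the largest index with $r_m<1$. The hypothesis implies that $m$ exists and that $m>l$. Let $Y$ consist of $m+1$ exponents nearest to $x$, with $y_0$ a nearest one. Number the others as in Lemma \ref{ddlower}, so that $\rho_j\le2r_j$. Take $u$ from that lemma, and recall that $S^l_u(E_Y)(0)=\varphi_u[Y]$.

If $m<M$, let $P=E_Y$. Here $m\le k$ and $r_{m+1}=\dots=r_M=1$. Hence $|P(s)|\lesssim T^m\le w(T)$ and $|\varphi_u[Y]|\gtrsim\prod_{j\le m}r_j^{-\theta_j}\gtrsim\Theta_l(x)$.

If $m=M$, let $P=v(1/\rho_M)\rho_M^{M-k}E_Y$. The bound for $P$ follows from \eqref{block}. Since $|[M-1,M]\cap[l,M]|=\theta_M+M-k$, we also have
\[
|S^l_u(P)(0)|\gtrsim v(1/\rho_M)\prod_{j=1}^M\rho_j^{-\theta_j}\gtrsim\Theta_l(x).\qedhere
\]
\end{proof}

We turn to chains, beginning with positive orders.

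\begin{lemma}\label{chain}
Let $l=k>0$. There are $c,C>0$, depending only on $w$, with the following property. For every chain at $x$ of mass $V$ whose links lie within distance $\eta$ of $x$, there is a polynomial $P$ with exponents in the chain such that
\[
|P(s)|\lesssim w(T)\min\{1,(\eta T)^\gamma\},\qquad|S^k_x(P)(0)|\ge cV-C\Theta_k(x).
\]
\end{lemma}

\begin{proof}
Let $\nu$ be a large odd integer depending only on $k$, and put $\varepsilon=2^{-\nu}$. Sorting the links by their index modulo $\nu$ splits the chain into $\nu$ chains. One of them, say $y_1,\dots,y_n$, has mass at least $V/\nu$, and it satisfies $\delta_{j+1}\le\varepsilon\delta_j$. For $1\le j\le n-M$, put
\[
Y_j=\{y_j,\dots,y_{j+M}\},\qquad P_j=v(1/\delta_j)\,\delta_j^{M-k}E_{Y_j}.
\]

We claim that $|\varphi_x[Y_j]|\gtrsim\delta_j^{k-M}$. If $k$ is not an integer, then $\varphi_x^{(M)}$ is a non-zero multiple of $(x-y)^{k-M}$ on the hull of $Y_j$. It has constant sign and modulus $\gtrsim\delta_j^{k-M}$ there, and the claim follows. If $k$ is an integer, then $M=k+1$ and we use \eqref{dd}. The point $y_{j+i}$ contributes only if it lies to the left of $x$, and its contribution then has modulus
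\[
(1+O(\varepsilon))\frac{\delta_{j+i}^{\,i-1}}{\delta_j\cdots\delta_{j+i-1}} .
\]
This is $(1+O(\varepsilon))/\delta_j$ for $i=0,1$, and $O(\varepsilon/\delta_j)$ for $i\ge2$. Exactly one of $y_j,y_{j+1}$ lies to the left of $x$, so the claim holds if $\nu$ is large enough.

Choose signs such that all terms of $P=\sum_j\pm P_j$ contribute positively to $S^k_x(P)(0)$. Then
\[
S^k_x(P)(0)\gtrsim\sum_{j\le n-M}v(1/\delta_j)\ge V/\nu-M\Theta_k(x).
\]

It remains to bound $P$. We show that, for some $\beta>0$,
\begin{equation}\label{Pj}
|P_j(s)|\lesssim w(T)\min\{(\delta_jT)^\gamma,\,1,\,(\delta_{j+1}T)^{-\beta}\}.
\end{equation}
If $k$ is not an integer, this follows from \eqref{block} with $\beta=k-M+1$. If $k$ is an integer, \eqref{block} gives the first two bounds. For the third, apply \eqref{rec} with the points $y_j$ and $y_{j+M}$. The two resulting sets have $k+1\ge2$ points and diameter at least $\delta_{j+1}/2$. By \eqref{EY}, $|P_j(s)|\lesssim v(1/\delta_j)T^{k-1}/\delta_{j+1}$. When $\delta_{j+1}T\ge1$, this is the third bound with $\beta=1$. As the $\delta_j$ decrease geometrically, summing \eqref{Pj} over $j$ completes the proof.
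\end{proof}

For $k=0$, the terms of a chain no longer decay for large $T$. We use their approximate orthogonality instead.

\begin{lemma}\label{chain0}
Let $k=0$, $p<\infty$ and $q=\max\{p,2\}$. If $y_1,\dots,y_{2n}$ is a chain at $x$, then $P(s)=\sum_{j=1}^{2n}(-1)^je^{-y_js}$ satisfies $|S^0_x(P)(0)|=n$ and $\|P\|_{p,w}\lesssim n^{1-1/q}$.
\end{lemma}

\begin{proof}
The first claim holds because the links alternate sides. Let $\sigma>0$, $U\ge\max\{1,\sigma\}$, and $s=\sigma+it$ with $|t|\le U$. Group the terms with $\delta_j\le1/U$ in consecutive pairs, leaving at most one over. Since $|e^{-y_js}-e^{-y_{j+1}s}|\le4U\delta_j$, their sum is $O(1)$. The sum $Q$ of the other terms satisfies $|Q|\le2n$ and
\[
\frac1{2U}\int_{-U}^U|Q(\sigma+it)|^2\dd t\le2n+2\sum_{\substack{i<j\\ \delta_j>1/U}}\frac1{U|y_i-y_j|}\lesssim n+n\sum_{\delta_i>1/U}\frac1{U\delta_i}\lesssim n.
\]
Hence the mean of $|Q|^q$ is $\lesssim n^{q-1}$.
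\end{proof}

\begin{proposition}\label{extremal}
Let $k>0$, and suppose that $N=N_l(x)$ is large enough in terms of $w$ and $l$. There are a polynomial $P$ with exponents in $[x-1,x+1]$ and a point $u\in[x-3,x+3]$ such that
\[
|P(s)|\le w(T),\qquad|S^l_u(P)(0)|\gtrsim N.
\]
If $l=k$, we can also arrange that $|P(s)|\le w(T)(T/N)^\gamma$ and that all exponents of $P$ lie within distance $1/2$ of $u$.
\end{proposition}

\begin{proof}
For $l<k$, this is Lemma \ref{cluster} after normalization. Let $l=k$. By \eqref{WL} and \eqref{potter}, $N\lesssim1/r_M$. Fix a small constant $c_0>0$. If $\Theta_k(x)\ge c_0N$, Lemma \ref{cluster} gives all the claims.

Otherwise, there is a chain at $x$ of mass at least $(1-c_0)N$. Its links at distance greater than $1/N$ from $x$ have total mass at most $v(N)(1+\log_2N)=o(N)$. We remove them and apply Lemma \ref{chain} with $\eta=1/N$ and $V\ge N/2$. If $c_0$ is small enough, the claims follow with $u=x$.
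\end{proof}

\begin{remark}
Let $v=1$, $0<l\le k$ and $x\ge1$. Apply \eqref{split} and Proposition \ref{maxineq} to the translates $D(s+\cdot)$, and use the kernel bound of Lemma \ref{smooth} in \eqref{conv}. This gives
\[
\|R^l_x\|_{\mathcal L(\Dext k)}\lesssim1+x^{-l}N_l(x).
\]
By Proposition \ref{extremal}, this maximal inequality is sharp up to a constant and a bounded shift of $x$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}
One more lemma is needed to pass from polynomials to abscissas.

\begin{lemma}\label{hump}
Let $H\ge1$ be a function with $\beta=\limsup_{x\to\infty}x^{-1}\log H(x)>0$. Suppose that, whenever $H(x)$ is large enough, there are a polynomial $P$ with exponents in $[x-1,x+1]$ and a point $u\in[x-3,x+3]$ such that $\|P\|_{p,w}\lesssim1$ and $|S^l_u(P)(0)|\gtrsim H(x)$. Then some $D\in\Dw p$ has $\sigma^l(D)\ge\beta$.
\end{lemma}

\begin{proof}
Choose points $x_i\ge5$ inductively, with corresponding $P_i$ and $u_i$, such that $x_i^{-1}\log H(x_i)\to\beta$, $x_i\ge x_{i-1}+5$, and $x_i$ exceeds the sum of the moduli of all coefficients of $P_1,\dots,P_{i-1}$. By Lemma \ref{glue} and Minkowski's inequality, $D=\sum_ii^{-2}P_i$ belongs to $\Dw p$. Moreover, for some $c>0$,
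\[
|R^l_{u_i}(D)(0)|\ge c\,i^{-2}u_i^{-l}H(x_i)-x_i .
\]
Now apply \eqref{BCahen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{split}, Lemma \ref{smooth} and Proposition \ref{maxineq},
\[
|R^l_x(D)(0)|\lesssim\big(x+x^{-l}N_l(x)\big)\|D\|_{1,w},\qquad x\ge1.
\]
So (i) follows from \eqref{BCahen}. Part (ii) follows from (i), Proposition \ref{extremal}, and Lemma \ref{hump} with $H=N_l$ and $p=\infty$.

For (iii), put $q=\max\{p,2\}$, and let $a$ and $b$ be the upper limits of $x^{-1}\log\Theta_0(x)$ and $x^{-1}\log(1+L(x))$. By \eqref{WL}, $\alpha_0\le a+b\le(1+q)\max\{a,b/q\}$. If $a\ge b/q$, use Lemmas \ref{cluster} and \ref{hump} with $H=\Theta_0$. Otherwise, use Lemmas \ref{chain0} and \ref{hump} with $H=(1+L)^{1/q}$.
\end{proof}

\subsection{Separation conditions}
We now translate the criterion $\alpha_l=0$ into conditions on gaps. For $j\ge1$, we have $r_j(\lambda_n)\le\lambda_{n+j}-\lambda_n$. Conversely, if $r_j(x)<1$, there is $n$ with $|\lambda_n-x|\le1$ and $\lambda_{n+j}-\lambda_n\le2r_j(x)$. Thus lower bounds for $r_j$ correspond to lower bounds for these gaps.

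\begin{corollary}\label{lowerorder}
Let $0\le l<k$ and $1\le p\le\infty$. All $D\in\Dw p$ are $(\lambda,l)$-summable on $\C_0$ if and only if
\[
\forall\delta>0\ \exists C>0\ \forall n:\quad\lambda_{n+\lfloor l\rfloor+1}-\lambda_n\ge Ce^{-\delta\lambda_n}.
\]
\end{corollary}

\begin{proof}
Put $j=\lfloor l\rfloor+1$. Then $\theta_j>0$, and $\theta_i=0$ for $i<j$. Hence $r_j^{-\theta_j}\le\Theta_l(x)\lesssim r_j^{-(k-l+1)}$. So $\alpha_l=0$ if and only if $\log r_j(x)=o(x)$.
\end{proof}

Since (SNC) implies (NC), the next corollary contains \cite[Theorem 6.3]{DT}; compare \cite[Remark 6.4]{DT}.

\begin{corollary}
Let $\lambda$ satisfy {\rm (NC)}, and let $w(T)=T^k$ with $k\ge0$. Then every $D\in\Dw1$ is $(\lambda,k)$-summable on $\C_0$.
\end{corollary}

\begin{proof}
Let $\delta>0$, take $C$ from (NC), and let $x\ge3$. Put $b=Ce^{\delta(x+1)}$, and let $I$ be the open interval of length $e^{-b}$ centered at $x$. If $\lambda_n$ is the smallest exponent in $I$, then (NC) provides $m\le n+b$ with $\lambda_m-\lambda_n\ge e^{-b}$. So $I$ contains at most $b$ exponents. A chain at $x$ has at most $2+b/\log2$ links outside $I$. Hence $L(x)\le3b+2$ and $\alpha_k\le\delta$.
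\end{proof}

The conditions of Landau and Bohr are the cases $k<1$ of the following two criteria.

\begin{corollary}
Let $k\ge0$ and $M=\lfloor k\rfloor+1$.
\begin{itemize}
\item[(i)] Let $w(T)=T^k\log^a(eT)$ with $a>0$, and let $1\le p\le\infty$. All $D\in\Dw p$ are $(\lambda,k)$-summable on $\C_0$ if and only if
\[
\forall\delta>0\ \exists C>0\ \forall n:\quad\lambda_{n+M}-\lambda_n\ge Ce^{-e^{\delta\lambda_n}}.
\]
\item[(ii)] All $D\in\bigcap_{\varepsilon>0}\Dext{k+\varepsilon}$ are $(\lambda,k)$-summable on $\C_0$ if and only if
\[
\exists c,C>0\ \forall n:\quad\lambda_{n+M}-\lambda_n\ge Ce^{-c\lambda_n}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
(i) By \eqref{WL}, $\log^a(e/r_M)=\Theta_k(x)\le N_k(x)\lesssim\log^{a+1}(e/r_M)$. The gap condition says that $\log\log(e/r_M(x))=o(x)$. If it holds, then $\alpha_k=0$. If it fails, Lemmas \ref{cluster} and \ref{hump} with $H=\Theta_k$ give $D\in\Dw\infty$ with $\sigma^k(D)>0$.

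(ii) If the condition holds, apply Theorem \ref{main}(i) to the weight $T^{k+\varepsilon}$, where $k+\varepsilon<M$, and to the order $k$. This gives $\sigma^k(D)\le c\varepsilon$ for all small $\varepsilon>0$. If it fails, there are $x_i\to\infty$ such that $t_i=\log(1/r_M(x_i))$ satisfies $\sum_ix_i/t_i<\infty$. Put
\[
v(T)=\exp\Big(\sum_ix_i\min\Big\{1,\frac{\log T}{t_i}\Big\}\Big).
\]
Then $w(T)=T^kv(T)$ is a weight of order $k$, and $\Theta_k(x_i)\ge e^{x_i}$. Lemmas \ref{cluster} and \ref{hump} give $D\in\Dw\infty\subseteq\bigcap_\varepsilon\Dext{k+\varepsilon}$ with $\sigma^k(D)\ge1$.
\end{proof}

\begin{remark}\label{leftover}
For $k=0$, Theorem \ref{main} does not determine the exact abscissa. For bounded functions ($w=1$, $p=\infty$), it gives only a sufficient condition. In this last case, no criterion can depend solely on the order of magnitude of the distances between exponents. Indeed, Bohr's theorem holds for all $\mathbb Q$-linearly independent frequencies (see \cite{schoolmann}). One of Neder's counterexamples can be made linearly independent by an arbitrarily small perturbation, which changes all distances by a factor between $1/2$ and $2$.
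\end{remark}

\section{Summability on the boundary line}\label{s6}

If $D\in\Dw1$, the dyadic splitting used for \eqref{meanint} shows that $f_D(s)(1+s)^{-B}$ belongs to the Hardy space $H^1(\C_0)$. Hence $f^*(t)=\lim_{\sigma\to0^+}f_D(\sigma+it)$ exists almost everywhere and in $L^1((1+|t|)^{-B}\dd t)$; see \cite[Chapter 11]{Duren}.

\begin{theorem}\label{bdry}
Let $\lambda$ be a frequency, $w$ a weight of order $k$, and $0<l\le k$.
\begin{itemize}
\item[(i)] If $N_l(x)=o(x^l)$, then every $D\in\Dw1$ is $(\lambda,l)$-summable at $i\tau$ to $f^*(\tau)$, for almost every $\tau\in\R$.
\item[(ii)] If $N_k(x)\ne o(x^k)$, there is $D\in\Dw\infty$ such that $f_D$ extends continuously to $\overline{\C_0}$, but $D$ is not $(\lambda,k)$-summable at any point of $i\R$.
\end{itemize}
Thus, for $k>0$ and $1\le p\le\infty$, all $D\in\Dw p$ are $(\lambda,k)$-summable almost everywhere on $i\R$ if and only if $N_k(x)=o(x^k)$.
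\end{theorem}

\begin{proof}
(i) Let $\tau$ be a Lebesgue point of $f^*$. The translate $D(i\tau+\cdot)$ belongs to $\Dw1$. Apply \eqref{split} and Proposition \ref{maxineq} to it, and let $s\to i\tau$ horizontally in \eqref{conv}. This gives
\[
R^l_x(D)(i\tau)=\frac1{2\pi}\int_{-\infty}^\infty f^*(\tau+t)\widehat g_x(-t)\dd t+O\big(x^{-l}N_l(x)\big).
\]
Since $g_x(0)=1$, Lemma \ref{smooth} shows that the first term differs from $f^*(\tau)$ by at most a constant times
\[
\int_{-\infty}^\infty\frac{|f^*(\tau+t)-f^*(\tau)|}{(1+|t|)^B}\,\frac{x}{(1+x|t|)^{1+l}}\dd t .
\]
The first factor is integrable and has a Lebesgue point with value $0$ at $t=0$. The second is a dilate of an even, radially decreasing, integrable function. So the integral tends to $0$ as $x\to\infty$ \cite[Chapter I, Theorem 1.25]{SW}.

(ii) Here $l=k$. There are $c>0$ and arbitrarily large $x$ with $N_k(x)\ge cx^k$. Among these, we choose points $x_i\ge x_{i-1}+5$ inductively, with $x_0=0$, together with $P_i$ and $u_i$ from Proposition \ref{extremal} and numbers $T_i\to\infty$. Put $T_1=1$. Given $T_i$, take $x_i$ so large that $(T_i/N_k(x_i))^\gamma\le2^{-i}$ and that $Q_i=P_1+\dots+P_{i-1}$ satisfies
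\begin{equation}\label{past}
|R^k_y(Q_i)(s)-Q_i(s)|\le1/i,\qquad y\ge x_i-3,\ \re s\ge0 .
\end{equation}
The polynomial $P_i$ is bounded on $\overline{\C_0}$ and $k>0$. We can therefore take $T_{i+1}\ge T_i+1$ such that $|P_i(s)|\le2^{-i}w(|s|_*)$ for $|s|_*\ge T_{i+1}$. By the choice of $x_i$, the same bound holds for $|s|_*\le T_i$.

It follows that $\sum_i|P_i(s)|\le2w(|s|_*)$, with locally uniform convergence on $\overline{\C_0}$. By Lemma \ref{glue}, $D=\sum_iP_i$ belongs to $\Dw\infty$ and $f_D$ is continuous up to $i\R$.

Fix $\tau\in\R$. Let $\psi_j$ be as in the proof of Proposition \ref{maxineq}, but centered at $u_i$. The function $\varphi_{u_i}(y)(e^{-i\tau y}-e^{-i\tau u_i})\psi_j(y)$ is a bump of width $2^{-j}$ and height $C_\tau2^{-j(k+1)}$. The exponents of $P_i$ lie within distance $1/2$ of $u_i$, so Lemma \ref{bump} gives
\[
|S^k_{u_i}(P_i)(i\tau)-e^{-i\tau u_i}S^k_{u_i}(P_i)(0)|\lesssim C_\tau\sum_{j\ge0}2^{-j}v(2^j)<\infty .
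\]
Hence $|R^k_{u_i}(P_i)(i\tau)|\ge c'>0$ for all large $i$. Together with \eqref{past}, this yields
\[
|R^k_{u_i}(D)(i\tau)-R^k_{x_i-3}(D)(i\tau)|\ge c'-2/i
\]
for all large $i$. So $R^k_x(D)(i\tau)$ has no limit as $x\to\infty$.
\end{proof}

For $v=1$ we have $N_k=1+L$. Condition (BC) and \eqref{WL} give $L(x)=O(x)$, and this order is attained by $\lambda=(\log n)$ (Example \ref{ordinary}). We obtain the following threshold.

\begin{corollary}
Let $k>0$. If $\lambda$ satisfies {\rm (BC)} and $k>1$, then every $D\in\Dext k$ is $(\lambda,k)$-summable almost everywhere on $i\R$. If $\lambda=(\log n)$ and $k\le1$, then some $D\in\Dext k$ is not $(\lambda,k)$-summable at any point of $i\R$.
\end{corollary}

\end{document}
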